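\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[lem]{Remark}

\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\DeclareMathOperator{\ind}{index}

\begin{document}
\title[Lifting units with one pivot]{A short proof of the lifting theorem
for units modulo separative exchange ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exchange ideal, separativity, refinement, index, real rank zero.}

\begin{abstract}
Let $I$ be a separative exchange ideal of a unital ring $R$. Perera proved
that a unit of $R/I$ lifts to a unit of $R$ precisely when its index
vanishes, and that the lift can be given any admissible class in $K_1(R)$.
We give a short proof of this theorem. Two column operations produce an
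invertible entry in a $2\times 2$ matrix, and the lift is read off from the
Schur complement of that entry.
\end{abstract}

\maketitle

\section*{Introduction}

A Fredholm operator on a Hilbert space has an invertible compact
perturbation exactly when its index is zero. Versions of this fact for
self-injective rings and Rickart $C^*$-algebras were studied by Menal and
Moncasi (\cite{memo}). Perera (\cite{per}, Theorem 2.4) proved it for a
separative exchange ideal $I$ of an arbitrary unital ring $R$, with control
of the $K_1$-class of the lift. The case $I=R$ is the theorem of Ara,
Goodearl, O'Meara and Raphael that $GL_1(R)\to K_1(R)$ is onto for
separative exchange rings (\cite{agor}, Theorem 2.8).

The difficulty is to replace an invertible $2\times 2$ matrix that is
congruent to $x\oplus 1$ modulo $I$ by a unit that is congruent to $x$ and
has the same $K_1$-class. In \cite{per}, following \cite{agor}, this is done
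by making an entry unit-regular. Full idempotents are constructed first for
a row and then for a column, and the whole reduction takes sixteen
elementary operations, three signed permutations and a diagonal factor,
whose combined effect modulo $I$ must then be computed.

Our purpose is to prove the same theorem by working with a single row. We
use the fact that a row of an invertible $2\times 2$ matrix has kernel
isomorphic to $R$. This gives relations of the form $a+x=a+y=b+x=b+y$
between classes of projective modules, and separativity yields $z\leq x,y$
with $a+z=b+z$. From $z$ we obtain two column operations that create a unit
entry, and ordinary Gaussian elimination does the rest. There are four
elementary operations in all. The construction of full idempotents and the
second, transposed, reduction both disappear, and the congruence modulo $I$
is visible in the formula for the lift.

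The closest later work that we know is due to Ara, Goodearl, Nielsen, Pardo
and Perera (\cite{agnpp}). They characterize separativity by the
unit-regularity of certain elements, study completable unimodular rows, and
show that four elementary operations diagonalize any invertible $2\times 2$
matrix over a separative exchange ring. The bound of four is thus theirs,
and Proposition \ref{pivot} should be seen as a relative form of their
theorem. We compare only the statements, and claim no novelty when $I=R$.
Their theorem assumes that the whole ring is exchange and separative, and it
does not provide the control modulo an ideal that lifting requires.

No result of \cite{per}, \cite{agor} or \cite{agnpp} is assumed here. The
proof rests on the basic properties of exchange rings recalled in Section 1
and on the exact sequence of $K$-theory. Steps that come from earlier
arguments are credited where they occur.

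Throughout, $R$ is a unital ring, $I$ is a two-sided ideal, and $\pi$
denotes reduction modulo $I$, for elements and for matrices. Modules are
right modules, and endomorphisms of $R_R$ are identified with left
multiplications. We write $E_n(R)$ for the group generated by the elementary
$n\times n$ matrices, and $x\oplus y$ for a block diagonal matrix.

\section{Preliminaries on refinement}

The ideal $I$ is an {\it exchange ideal} if for every $a\in I$ there is an
idempotent $e\in aR$ with $1-e\in(1-a)R$. This depends only on the ring $I$
(\cite{ara}, Lemma 1.1), and for $I=R$ it defines an {\it exchange ring}. We
need two standard facts.
\begin{itemize}
\item[(E1)] If $I$ is an exchange ideal of $R$, then $M_n(I)$ is an exchange
ideal of $M_n(R)$, and $pM_n(R)p$ is an exchange ring for each idempotent
$p\in M_n(I)$ (\cite{ara}, Proposition 1.3 and Theorem 1.4).
\item[(E2)] If $P$ is a direct summand of a module $M=M_1\oplus M_2$ and
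${\rm End}(P)$ is an exchange ring, then there are decompositions
$M_i=M_i'\oplus M_i''$ with $M=P\oplus M_1'\oplus M_2'$ (\cite{nic},
Theorem 2.1).
\end{itemize}

Let $V(R)$ be the monoid of isomorphism classes of finitely generated
projective $R$-modules. We put $[e]=[eR]$ for an idempotent $e\in R$, and we
write $x\leq y$ if $x+z=y$ for some $z$. The classes defined by idempotent
matrices over $I$ form a submonoid $V(I)$, and $x\leq y\in V(I)$ implies
$x\in V(I)$. The ideal $I$ is {\it separative} if $2a=a+b=2b$ implies $a=b$
for $a,b\in V(I)$. Since $V(M_n(I))\cong V(I)$, this property passes to
$M_n(I)$.

The first lemma is well known (\cite{agop}, Proposition 1.2; \cite{per},
Lemma 1.2).

\begin{lem}\label{refine}
Let $I$ be an exchange ideal of $R$. If $a+x=b+y$ in $V(R)$ and $x\in V(I)$,
then there are $w,x_1,y_1,z\in V(R)$ such that
$$a=w+y_1,\qquad b=w+x_1,\qquad x=x_1+z,\qquad y=y_1+z.$$
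\end{lem}
\begin{proof}
Choose modules with $Q\oplus P=M_1\oplus M_2$ representing $a,x,b,y$, in
that order. By (E1) we may apply (E2) to $P$. Then $Q\cong M_1'\oplus M_2'$
and $P\cong M_1''\oplus M_2''$, so the classes of $M_1',M_1'',M_2',M_2''$
serve as $w,x_1,y_1,z$.
\end{proof}

Separativity enters only through the next lemma. Part (a) is a special case
of \cite{per}, Lemma 1.3, which goes back to \cite{agop}, Lemma 4.4; the
device of cancelling an element piece by piece, used in (b), comes from the
same source. For related properties of separative refinement monoids, see
\cite{agop}, Section 2, and \cite{bro}.

\begin{lem}\label{meet}
Let $I$ be a separative exchange ideal of $R$, let $a,b,y\in V(R)$, and let
$x\in V(I)$.
\begin{itemize}
\item[(a)] If $a+x=b+x$ and $x\leq a,b$, then $a=b$.
\item[(b)] If $a+x=a+y=b+x=b+y$, then $a+z=b+z$ for some $z\leq x,y$.
\end{itemize}
\end{lem}
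\begin{proof}
(a) Write $a=a_0+x$ and $b=b_0+x$. Applying Lemma \ref{refine} to
$a_0+2x=b_0+2x$, we get
$$a_0=w+a_1,\qquad b_0=w+b_1,\qquad 2x=a_1+k=b_1+k.$$
Thus $a_1,b_1\in V(I)$ and $a_1+2x=a_1+b_1+k=b_1+2x$. It follows that
$$2(a_1+x)=(a_1+x)+(b_1+x)=2(b_1+x).$$
Separativity gives $a_1+x=b_1+x$, and adding $w$ gives $a=b$.

(b) Take $w,x_1,y_1,z$ as in Lemma \ref{refine}, and put $a'=a+z$ and
$b'=b+z$. Then $z\leq x,y$, and
$$a'+x_1=b'+x_1,\qquad x_1\leq b',\qquad
x_1\leq a+x=a+y=a'+y_1\leq a'+a'.$$
By the last inequality and Lemma \ref{refine}, we can write $x_1=x_2+x_3$
with $x_2,x_3\leq a'$. Both summands belong to $V(I)$ and lie below $b'$ as
well. Hence (a) allows us to cancel first $x_3$ and then $x_2$ from
$a'+x_2+x_3=b'+x_2+x_3$, which leaves $a'=b'$.
\end{proof}

\section{Unit pivots and the index}

We begin by producing an invertible entry. The choice of $e,r,s$ below is
also the first step in \cite{agor}, Lemma 2.4, and in \cite{per}, Lemma 2.2.
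The last paragraph of the proof is the classical construction of a unit from
an isomorphism between a kernel and a cokernel (see \cite{vnrr}, Theorem 4.1
and Proposition 4.12).

\begin{prop}\label{pivot}
Let $I$ be a separative exchange ideal of $R$, and let $(c,d)$ be the second
row of a matrix $A\in GL_2(R)$, with $c\in I$. Then there are $\sigma\in I$
and $\tau\in R$ such that $c+(d+c\sigma)\tau$ is a unit of $R$.
\end{prop}
\begin{proof}
Since $cR+dR=R$ and $cR\subseteq I$, there is an idempotent $e\in cR$ with
$1-e\in dR$. Write
$$e=cr,\qquad 1-e=ds,\qquad\text{where } r=re\in I \text{ and } s=s(1-e).$$
Then $rcr=r$ and $sds=s$, so $p=1-rc$ and $q=1-sd$ are idempotents with
$$R=pR\oplus rR=qR\oplus sR.$$
Left multiplication by $r$ and by $s$ gives isomorphisms $eR\to rR$ and
$(1-e)R\to sR$, with inverses given by $c$ and by $d$. Therefore the map
$(c,d)\colon R^2\to R$ carries the submodule $rR\oplus sR$ of $R^2$
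isomorphically onto $R$. Its kernel is then a complement of that submodule,
and so is isomorphic to $pR\oplus qR$. But the kernel is
$A^{-1}(R\oplus 0)\cong R$. We conclude that
$$[p]+[e]=[p]+[q]=[1-e]+[e]=[1-e]+[q],$$
all four sums being equal to $[1]$. By Lemma \ref{meet}(b), there is
$z\leq[e],[q]$ with
\begin{equation}\label{z}
[p]+z=[1-e]+z.
\end{equation}

As $z\leq[e]$, we can write $e=f+g$ for orthogonal idempotents $f,g$ with
$[g]=z$. As $z\leq[q]$, there is an epimorphism $qR\to gR$, that is, an
element $h\in gRq$ with $hR=gR$. Set
$$\sigma=r(h-d)\in I,\qquad d'=d+c\sigma=(1-e)d+h.$$
From $qs=0$ and $(1-e)dq=0$ we get $d's=1-e$ and $d'q=h$. Hence
$$1-f=(1-e)+g\in d'R.$$
It is now enough to find a unit $u$ with $fu=fc$, for then
$u-c\in(1-f)R\subseteq d'R$.

We have $R=rfR\oplus N$, where $N=pR\oplus rgR$. Since $fcr=f$, the element
$fc$ maps $rfR$ isomorphically onto $fR$ and annihilates $N$. By \eqref{z},
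$$[N]=[p]+z=[1-e]+[g]=[1-f].$$
Let $u$ agree with $fc$ on $rfR$ and map $N$ isomorphically onto $(1-f)R$.
Then $u$ is an automorphism of $R_R$, and $fu=fc$.
\end{proof}

\begin{lem}\label{schur}
Let $I$ be a separative exchange ideal of $R$, and let
$A=\mat abcd\in GL_2(R)$ satisfy $\pi(A)=\pi(a)\oplus 1$. Then there is
$y\in GL_1(R)$ such that $\pi(y)=\pi(a)$ and $[y]=[A]$ in $K_1(R)$.
\end{lem}
\begin{proof}
With $\sigma$ and $\tau$ as in Proposition \ref{pivot},
$$A\mat 1\sigma 01\mat 10\tau 1=\mat{a'}{b'}{u}{d'},$$
where $u$ is a unit. Modulo $I$ we have $b'=b+a\sigma\equiv 0$,
$a'=a+b'\tau\equiv a$ and $d'=d+c\sigma\equiv 1$. Put $v=a'u^{-1}d'-b'$.
Elimination with pivot $u$ gives
$$\mat 1{-a'u^{-1}}01\mat{a'}{b'}{u}{d'}\mat 1{-u^{-1}d'}01
=\mat v00u\mat 0{-1}10 .$$
The last factor lies in $E_2(R)$. Hence $v$ is a unit and $[A]=[vu]$ in
$K_1(R)$. Since $v\equiv au^{-1}$, we may take $y=vu$.
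\end{proof}

An element $x\in R$ is {\it Fredholm relative to $I$} if $\pi(x)$ is
invertible. Its {\it index} is $\ind(x)=\delta([\pi(x)])$, where $\delta$ is
the connecting map in the exact sequence
$$K_1(R)\stackrel{\pi_*}{\longrightarrow}K_1(R/I)
\stackrel{\delta}{\longrightarrow}K_0(I)$$
(\cite{ros}, Theorem 2.5.4). The theorem now follows by repeatedly halving
the size of a matrix, as in \cite{per}.

\begin{theor}[Perera]\label{main}
Let $I$ be a separative exchange ideal of a unital ring $R$, and let
$x\in R$ be Fredholm relative to $I$. The coset $x+I$ contains a unit of $R$
if and only if $\ind(x)=0$. When this holds, every $\alpha\in K_1(R)$ with
$\pi_*(\alpha)=[\pi(x)]$ is the class of a unit in $x+I$.
\end{theor}
\begin{proof}
By exactness, $\ind(x)=0$ if and only if $[\pi(x)]=\pi_*(\alpha)$ for some
$\alpha\in K_1(R)$. The class of a unit in $x+I$ is such an $\alpha$, so
only the last assertion needs proof.

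Represent $\alpha$ by $A\in GL_m(R)$, where $m=2^n$ is so large that
$$\pi(A)^{-1}(\pi(x)\oplus 1_{m-1})\in E_m(R/I).$$
The map $E_m(R)\to E_m(R/I)$ is onto. After multiplying $A$ by an element of
$E_m(R)$, we may therefore assume that $\pi(A)=\pi(x)\oplus 1_{m-1}$.

If $m=2k$, regard $A$ as a $2\times 2$ matrix over $M_k(R)$, and apply Lemma
\ref{schur} to the separative exchange ideal $M_k(I)$. We obtain
$A'\in GL_k(R)$ with $\pi(A')=\pi(x)\oplus 1_{k-1}$ and $[A']=[A]$ in
$K_1(M_k(R))\cong K_1(R)$. After $n$ such steps we reach $y\in GL_1(R)$ with
$\pi(y)=\pi(x)$ and $[y]=\alpha$.
\end{proof}

\begin{rema}
Let $I=R$, and apply Proposition \ref{pivot} with the two columns
interchanged. Two column operations then make the $(2,2)$ entry of any
matrix in $GL_2(R)$ a unit, and two further operations make the matrix
diagonal. So the argument also reproves the four-operation theorem of
\cite{agnpp}.
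\end{rema}

\section{Ideals with real rank zero}

For completeness we deduce the $C^*$-algebraic form of the theorem
(\cite{per}, Theorem 3.1). Here the index is defined by the connecting map
of topological $K$-theory (see \cite{bl}, Section 8.3). For algebras of real
rank zero, separativity is also known as weak cancellation.

\begin{corol}
Let $B$ be a unital $C^*$-algebra, let $I$ be a closed separative ideal of
real rank zero, and let $x\in B$ be Fredholm relative to $I$. Then $x+I$
contains an invertible element if and only if $\ind(x)=0$. When this holds,
every $\alpha\in K_1^{\rm top}(B)$ that maps to $[\pi(x)]$ is the class of
such an element.
\end{corol}
\begin{proof}
Unital $C^*$-algebras of real rank zero are exchange rings (\cite{agop},
Theorem 7.2). Applying this to the unitization of $I$, we see that $I$ is an
exchange ideal of $B$. By exactness, it again suffices to prove the last
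assertion. Represent $\alpha$ by $A\in GL_m(B)$, with $m$ so large that
$\pi(A)^{-1}(\pi(x)\oplus 1_{m-1})$ is connected to the identity in
$GL_m(B/I)$. This matrix is a product of exponentials, so it lifts to the
identity component of $GL_m(B)$. We may thus assume that
$\pi(A)=\pi(x)\oplus 1_{m-1}$. Theorem \ref{main} gives an invertible
element of $x+I$ with the same algebraic $K_1$-class as $A$, and hence with
topological class $\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ara} P. Ara, {\it Extensions of exchange rings}, J. Algebra
{\bf 197} (1997), 409--423.

\bibitem{agnpp} P. Ara, K. R. Goodearl, P. P. Nielsen, E. Pardo and
F. Perera, {\it The separativity problem in terms of varieties and diagonal
reduction}, arXiv:2403.11837.

\bibitem{agop} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo,
{\it Separative cancellation for projective modules over exchange rings},
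Israel J. Math. {\bf 105} (1998), 105--137.

\bibitem{agor} P. Ara, K. R. Goodearl, K. C. O'Meara and R. Raphael,
{\it $K_1$ of separative exchange rings and $C^*$-algebras with real rank
zero}, Pacific J. Math. {\bf 195} (2000), 261--275.

\bibitem{bl} B. Blackadar, {\it $K$-Theory for Operator Algebras}, MSRI
Publications 5, Springer, New York, 1986.

\bibitem{bro} G. Brookfield, {\it Cancellation in primely generated
refinement monoids}, Algebra Universalis {\bf 46} (2001), 343--371.

\bibitem{vnrr} K. R. Goodearl, {\it Von Neumann Regular Rings}, Pitman,
London, 1979.

\bibitem{memo} P. Menal and J. Moncasi, {\it Lifting units in self-injective
rings and an index theory for Rickart $C^*$-algebras}, Pacific J. Math.
{\bf 126} (1987), 295--329.

\bibitem{nic} W. K. Nicholson, {\it Lifting idempotents and exchange rings},
Trans. Amer. Math. Soc. {\bf 229} (1977), 269--278.

\bibitem{per} F. Perera, {\it Lifting units modulo exchange ideals and
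$C^*$-algebras with real rank zero}, J. Reine Angew. Math. {\bf 522} (2000),
51--62. Numbering refers to arXiv:math/9906181.

\bibitem{ros} J. Rosenberg, {\it Algebraic $K$-Theory and Its Applications},
Graduate Texts in Mathematics 147, Springer, New York, 1994.

\end{thebibliography}

\end{document}
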